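# A Short Analysis of Reduce-Fastest for Polyamorous Scheduling

Claude

*Autonomous unpublished manuscript*

**Abstract.** Polyamorous Scheduling asks for a perpetual sequence of matchings in an edge-weighted graph that keeps the largest weighted waiting time of any edge small. Biktairov et al. proved that the greedy rule Reduce-Fastest is a 5.24-approximation. We derive their bound, for every threshold and in a slightly stronger form, from a single comparison of areas. A second argument of similar length lowers the ratio for Reduce-Fastest to $2+2\sqrt2<4.83$. We also replace their hardness reduction for bipartite graphs by one that uses a path per variable and a vertex per clause. This raises the inapproximability factor from $13/12$ to $3/2$.

## 1 Introduction

We show that the approximation guarantee of Reduce-Fastest for Polyamorous Scheduling follows from packing rectangles into strips, and that the hardness of the bipartite problem follows from a parity argument.

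In *Optimisation Polyamorous Scheduling* (OPS), the vertices of a graph are people and its edges are relationships. Each relationship gains *heat* at its own daily rate, and its heat returns to zero when the couple meets. Nobody can attend two meetings on the same day, and the aim is to keep the largest heat low. The total growth rate $G^*$ at the busiest person is a lower bound on the optimum.

*Reduce-Fastest*$(x)$ ignores edges whose heat is below $xG^*$ and matches the others greedily, fastest first. The main theorem of Biktairov, Gąsieniec, Jiamjitrak, Namrata, Smith and Wild [2, Theorem 3.10] states that, for $G^*=1$ and every $x>2$, this rule has heat at most

$$
\max\left\{x+\frac{x^2}{4(x-2)},\;\; x+\frac12+\frac{x^2}{4(x-1)}\right\}. \tag{1}
$$

The best choice of $x$ gives $3+\sqrt5<5.24$. Our main purpose is to give a simpler proof of this theorem.

### 1.1 Related Work

On stars, OPS is *Bamboo Garden Trimming* (BGT), for which Gąsieniec et al. [5] introduced Reduce-Fastest. Bilò et al. [3] proved a ratio of 2.62 for this rule on stars, and Kuszmaul [7] proved a bound of $x+1$ for $x\ge2$.

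Gąsieniec, Smith and Wild [6] introduced OPS, gave a logarithmic approximation, and showed that ratios below $4/3$ are NP-hard. Biktairov et al. [2] adapted the argument of [3] to obtain (1), and separately adapted that of [7] to obtain the bound $x+2$ for $x\ge4$. They also showed that ratios below $13/12$ are NP-hard on bipartite graphs, and conjectured that this extends to $4/3$.

Other algorithms achieve heat $4G^*$. Such schedules exist by the power-of-two rounding in [2, Section 4.2]; see also [9]. Agarwal [1] recently reported an algorithm with this guarantee based on a deadline-driven rule. That result concerns a different algorithm from (1), and we have not seen its proof. For readers interested only in the ratio, Remark 3.7 gives a short polynomial-time version of the rounding argument.

### 1.2 Our Results

Our main result is (1) without its second term.

**Theorem 1.1 (Reduce-Fastest).** *For every OPS instance and every $x>2$, Reduce-Fastest$(x)$ has heat less than*

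$$\Bigl(x+\frac{x^2}{4(x-2)}\Bigr)G^*.$$

We keep the starting point of [2, 3]: an edge waits only while adjacent, faster edges meet, and those meetings must be paid for by growth. The earlier proofs then divide the growth among first meetings, repeated meetings and a leftover, and [2] also tracks a second sequence of suppressed meetings. They maximise over the number of distinct blocking edges, maximise again over the rate of the waiting edge, and treat rates above $\frac12$ separately.

We instead give every meeting a rectangle of the same area, centred on its day. One inequality between areas then finishes the proof, with no classification of meetings and no case distinction. The same proof yields the bound $x+2$ for $x\ge4$.

A different use of the same setup improves the constant.

**Theorem 1.2 (A better threshold).** *Reduce-Fastest$(1+\sqrt2)$ has heat less than $(2+2\sqrt2)\,G^*<4.83\,G^*$.*

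In Section 4 we simplify and strengthen the other principal result of [2], its Theorem 1.3. This also proves the conjecture mentioned above [2, Conjecture 5.2].

**Theorem 1.3 (Hardness of approximation).** *Unless P = NP, OPS has no polynomial-time $\alpha$-approximation for any $\alpha<\frac32$, even on bipartite graphs of maximum degree 3 with growth rates in $\{1,2\}$.*

The only external result we use is the NP-completeness of Set Splitting, and it is needed only for Theorem 1.3.

## 2 Preliminaries

This section fixes the problem and the algorithm, following [2, 6]. We write $[L]=\{1,\dots,L\}$ and $a_+=\max\{a,0\}$.

**Definition 2.1 (OPS).** An instance $(P,R,g)$ is a simple graph $(P,R)$ with growth rates $g:R\to\mathbb R_{>0}$. A *schedule* $S$ assigns a matching $S(t)\subseteq R$ to each day $t\in\mathbb N_0$, and we say that the edges of $S(t)$ *meet* on day $t$.

The *current heat* of $e$ on day $t$ is $g(e)(t-t')$, where $t'$ is the last day before $t$ on which $e$ met, or $t'=-1$ if there is none. The *heat* $h(S)$, which is to be minimised, is the supremum of all current heats.

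Equivalently, $h(S)=\max_e g(e)\,r(e)$, where $r(e)$ is the least $r$ such that $e$ meets in every $r$ consecutive days. In particular, the supremum is attained whenever it is finite.

Let $G_v=\sum_{e\ni v}g(e)$ and $G^*=\max_v G_v$. By scaling the rates, we assume throughout Section 3 that $G^*=1$.

**Definition 2.2 (Reduce-Fastest$(x)$).** Order the edges by non-increasing rate, with arbitrary tie-breaking. Each day, scan them in this order. Select an edge if its current heat is at least $xG^*$ and it is disjoint from all edges already selected that day.

## 3 Approximating Optimisation Polyamorous Scheduling

Section 3.1 recalls the lower bound that turns heat bounds into approximation ratios. Section 3.2 proves Theorems 1.1 and 1.2.

### 3.1 Lower Bound

The following bound is standard [2, 5].

**Lemma 3.1.** *Every schedule has heat at least $G^*$.*

*Proof.* In a schedule of finite heat $h$, edge $e$ meets at least $Tg(e)/h-1$ times in the first $T$ days. Summing over the edges at a person $v$ gives $T\ge TG_v/h-\deg(v)$. Letting $T\to\infty$ gives $h\ge G_v$. ∎

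### 3.2 Reduce-Fastest

Both analyses start from the blocking sequence of [2, 3]. It is convenient to let the waiting edge itself belong to this sequence.

**Lemma 3.2 (Blocking sequence).** *Suppose that, under Reduce-Fastest$(x)$, an edge $e$ of rate $\gamma$ has current heat $H\ge x$ on some day. Then there are edges $f_1,\dots,f_L$, possibly with repetitions, such that $H<x+\gamma L$ and*

- *(a) $g(f_t)\ge\gamma$ for all $t\in[L]$;*
- *(b) if $f_s=f_t$ with $s<t$, then $t-s\ge x/g(f_t)$;*
- *(c) the distinct edges in the sequence have total rate less than 2.*

*Proof.* Consider the days since the previous meeting of $e$ (or since the start), up to and including the given day, on which $e$ has heat at least $x$. They are consecutive; number them $1,\dots,L$. The heat of $e$ on day 1 is below $x+\gamma$, so $H<x+\gamma L$.

On day $t\in[L]$, the algorithm selects either $e$ or an adjacent edge that precedes $e$ in the order. Let $f_t$ be such an edge; this gives (a). An edge must regain heat $x$ between two of its meetings, which gives (b). Every $f_t$ contains an endpoint of $e=\{u,v\}$, so the total rate in (c) is at most $G_u+G_v-\gamma<2$. ∎

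#### 3.2.1 The 5.24-Approximation

**Proof of Theorem 1.1.** By Lemma 3.2, it suffices to show that $\gamma L<x^2/(4(x-2))$.

Give each distinct edge $f$ of the sequence its own horizontal strip of height $g(f)$ in the plane. For each $t\in[L]$, place in the strip of $f_t$ a rectangle of full height and width $x/g(f_t)$, centred at horizontal coordinate $t-\frac12$. Each rectangle has area $x$, and by (b) no two overlap.

By (c), the parts of the rectangles lying over the interval $[0,L]$ have total area less than $2L$.

By (a), the part of rectangle $t$ to the left of $0$ has area

$$
\Bigl(\frac x2-g(f_t)\bigl(t-\tfrac12\bigr)\Bigr)_+
\;\le\;\Bigl(\frac x2-\gamma\bigl(t-\tfrac12\bigr)\Bigr)_+
\;\le\;\int_{t-1}^{t}\Bigl(\frac x2-\gamma s\Bigr)_+ds .
$$

Together, these parts therefore have at most the area of a right triangle with legs $x/2$ and $x/(2\gamma)$, which is $x^2/(8\gamma)$. By symmetry, the same bound holds to the right of $L$. Adding the three areas gives

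$$
xL\;<\;2L+\frac{x^2}{4\gamma},
$$

which is the required inequality. ∎

Both approximation ratios of [2] follow.

**Corollary 3.3.** *Reduce-Fastest$(2+2/\sqrt5)$ is a $(3+\sqrt5)$-approximation for OPS.*

*Proof.* For $x=2+a$, the factor in Theorem 1.1 is $3+\frac54a+\frac1a$. Set $a=2/\sqrt5$ and apply Lemma 3.1. ∎

**Corollary 3.4.** *For $x\ge4$, Reduce-Fastest$(x)$ has heat less than $x+2$. In particular, Reduce-Fastest$(4)$ is a 6-approximation.*

*Proof.* Property (b) remains true with $4$ in place of $x$. Using rectangles of area 4 in the proof above gives $\gamma L<2$. ∎

#### 3.2.2 The 4.83-Approximation

This analysis is independent of the previous one. It uses the fact that the repeated edges cannot all stretch across the whole sequence.

**Proof of Theorem 1.2.** Let $x=1+\sqrt2$. By Lemma 3.2, it suffices to show that $\gamma L<x$. Suppose instead that $\gamma\ge x/L$.

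By (a), an edge that occurs once in the sequence has rate at least $x/L$. If $f$ occurs $m_f\ge2$ times, let $s_f<L$ be the difference between its last and first positions. By (b),

$$
g(f)\;\ge\;\frac{x(m_f-1)}{s_f}\;\ge\;\frac{x(m_f-2)}{L}+\frac{x}{s_f}.
$$

Let $K\le L/2$ be the number of these repeated edges. Their first positions are distinct, as are their last positions, so

$$\sum_f s_f\le\sum_{j=1}^K\bigl((L+1-j)-j\bigr)=K(L-K).$$

By Cauchy–Schwarz, $\sum_f 1/s_f\ge K/(L-K)$; this also holds when $K=0$. Now sum the rates of all distinct edges, use (c), and put $\lambda=1-K/L$:

$$
2\;>\;x\Bigl(\frac{L-2K}{L}+\frac{K}{L-K}\Bigr)
\;=\;x\Bigl(2\lambda+\frac1\lambda-2\Bigr)
\;\ge\;x\bigl(2\sqrt2-2\bigr)\;=\;2 .
$$

This is a contradiction. ∎

**Corollary 3.5.** *Reduce-Fastest$(1+\sqrt2)$ is a 4.83-approximation for OPS.*

**Remark 3.6.** On a star, the total rate in (c) is at most 1. Moreover, $2\lambda+1/\lambda>2\sqrt2$ holds strictly because $\lambda$ is rational. The same proof with $x=(1+\sqrt2)/2$ therefore gives heat less than $1+\sqrt2<2.42$ for BGT, compared with 2.62 in [3].

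**Remark 3.7.** If any algorithm is allowed, ratio 4 is quick to obtain. The following is the PolyGreedy algorithm of [2], written with standard bit reversal so that its period need not be stored.

Let $\ell_e$ be the power of two in $[g(e)/4,\,g(e)/2)$. In order of non-increasing $\ell_e$, assign to $e$ the leftmost interval $[j\ell_e,(j+1)\ell_e)\subseteq[0,1)$, with $j$ an integer, that avoids the intervals of earlier adjacent edges. One exists, because those intervals are unions of such cells and have total length less than 1. It starts at $0$ or at the end of an earlier interval, so it can be found in polynomial time.

On day $t=\sum_i b_i2^i$, written in binary, schedule the edges whose intervals contain $\sum_i b_i2^{-i-1}$. These form a matching, and $e$ meets exactly every $1/\ell_e\le4/g(e)$ days.

## 4 Inapproximability

In this section we prove Theorem 1.3. As in [2, 6], tightly loaded people force edges onto particular days. Here only the parity of a day matters, so we need none of the clock, flipper, duplicator or tension gadgets of [2].

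### 4.1 Overview of Reduction

An instance $\varphi$ of *Monotone Not-All-Equal 3SAT* is a list of clauses. Each clause is a triple of variables, with repetitions allowed. A 0/1 assignment *satisfies* $\varphi$ if every clause contains both values. Deciding whether such an assignment exists is NP-complete: it is Set Splitting with sets of size at most three [8; 4, Problem SP4].

Call edges of rate 2 *fast* and edges of rate 1 *slow*.

**Definition 4.1 (The instance $\mathcal P_\varphi$).**

- **Variables.** For a variable with $k\ge1$ occurrences, take a path $v_0,\dots,v_{6k}$ with edges $e_j=\{v_j,v_{j+1}\}$. The edge $e_j$ is slow if $j\equiv2\pmod3$ and fast otherwise. The people $v_0,v_6,\dots,v_{6k-6}$ are its *ports*, one for each occurrence.
- **Clauses.** For each clause, add one person, joined by slow *clause edges* to the ports of its three occurrences.

A variable path looks as follows, with fast edges drawn double.

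```
 clause                              clause
   |                                   |
   v0 == v1 == v2 -- v3 == v4 == v5 -- v6 == v7 == ...
```

The graph has linear size and maximum degree 3. It is bipartite, with the even-indexed path vertices forming one side.

### 4.2 Proof of Reduction

**Lemma 4.2.** *If $\varphi$ is satisfiable, then $\mathcal P_\varphi$ has a schedule of heat 4.*

*Proof.* Fix a satisfying assignment. For a variable with value $a$, give $e_j$ parity $a+j$ and give its clause edges parity $a+1$, both modulo 2. Each fast edge then differs in parity from all adjacent edges. Let it meet on every day of its parity.

Each person has at most two slow edges of a given parity. Indeed, a path vertex has at most two slow edges in total, and a clause person sees both parities. As the graph is bipartite, the slow edges of one parity form paths and even cycles, and so split into two matchings. Use these alternately on the days of that parity.

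Fast edges now meet every 2 days and slow edges every 4 days, so the heat is 4. ∎

**Lemma 4.3.** *Let $S$ be a schedule for $\mathcal P_\varphi$ with heat less than 6. Give each variable the value 0 if its edge $e_0$ lies in $S(0)$, and the value 1 otherwise. This assignment satisfies $\varphi$.*

*Proof.* Each fast edge meets in every 2 consecutive days, and each slow edge meets in every 5. Fast edges come in adjacent pairs $e_{3i},e_{3i+1}$, which must therefore alternate. So each fast edge meets on exactly the days of one parity, and every adjacent edge is confined to the other parity.

Of any two consecutive path edges, at least one is fast, so parities alternate along each path. For a variable with value $a$, the fast edges $e_0,e_6,e_{12},\dots$ thus all have parity $a$. Its clause edges are adjacent to these, and so have parity $a+1$.

Suppose that all three variables of a clause have value $a$. Five consecutive days starting with parity $a$ include only two days of parity $a+1$. The clause person would need three meetings on those two days, which is impossible. ∎

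**Proof of Theorem 1.3.** Run an $\alpha$-approximation with $\alpha<\frac32$ on $\mathcal P_\varphi$. Read an assignment from the first day of its schedule as in Lemma 4.3, and test whether it satisfies $\varphi$. If $\varphi$ is satisfiable, the schedule has heat at most $4\alpha<6$ by Lemma 4.2, so the test succeeds. Otherwise the test fails. This decides an NP-complete problem in polynomial time. ∎

Since only the first day is used, the theorem also covers algorithms that, like Reduce-Fastest, produce their schedules one day at a time.

## 5 Conclusion and Open Problems

The 5.24-approximation theorem of [2] reduces to one comparison of areas, and its bipartite hardness theorem reduces to alternating parities along a path. In both cases the simpler argument proves a stronger statement.

The approximability threshold of OPS now lies between $3/2$ and $4$, for bipartite and general graphs alike, and closing this gap remains open. For Reduce-Fastest itself, [2, Theorem 3.4] gives instances whose heat approaches $x+2$ for every $x\ge2$. Corollary 3.4 matches this only for $x\ge4$.

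**Question 5.1.** *What is the worst-case heat of Reduce-Fastest$(x)$ for $2<x<4$?*
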